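# Partitions of mass assignments from the Whitney sum formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Blagojević and Crabb on equipartitions of mass assignments over an arbitrary Euclidean vector bundle, with the normals of the hyperplanes constrained to subbundles. The proof takes place on the product of the base with projective spaces. It uses the Whitney sum formula, an open cover and division of polynomials, in place of Euler classes and the cohomology of projective bundles. The same division gives short proofs of their numerical criteria and of their theorem on orthogonal arrangements.

## 1. Introduction

The ham-sandwich theorem is the first case of the Grünbaum–Hadwiger–Ramos (GHR) problem, which asks when $k$ hyperplanes can cut each of $j$ masses into $2^k$ equal parts. Ramos [15] gave a general lower bound on the dimension required, and Mani-Levitska, Vrećica & Živaljević [12] gave an upper bound. Recent examples of Soberón [19] and Frick [8] show that the lower bound is not always attained.

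### 1.1. What is the GHR problem for mass assignments?

In this version the masses vary over the fibres of a vector bundle, and we are free to choose the fibre that is cut. Schnider [16] and Axelrod-Freed & Soberón [2] studied bisections in subspaces of $\mathbb R^d$. Blagojević, Calles Loperena, Crabb & Dimitrijević Blagojević [3] treated $k$ hyperplanes over Grassmann manifolds. Blagojević & Crabb [4] then found a criterion for all bundles, in the following spherical form.

Let $E$ be a Euclidean vector bundle over $B$, with sphere bundle $S(E)$, and let $\varphi=(\varphi_1,\dots,\varphi_j)\colon S(E)\to\mathbb R^j$ be continuous. Unit vectors $v_1,\dots,v_k\in E_b$ determine the orthants
$$\mathcal O_\varepsilon=\{u\in S(E_b):\varepsilon_i\langle u,v_i\rangle>0\text{ for all }i\},\qquad \varepsilon\in\{\pm1\}^k.$$
We say that $v_1,\dots,v_k$ *equipart* $\varphi$ if
$$\int_{\mathcal O_\varepsilon}\varphi=2^{-k}\int_{S(E_b)}\varphi\qquad\text{for every }\varepsilon.$$
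The integrals use the measure induced by the metric. The non-empty orthants are the traces on $S(E_b)$ of the components of $E_b-(v_1^\perp\cup\dots\cup v_k^\perp)$, so all these components then carry the same integral.

### 1.2. What is simplified?

The proof in [4, Secs. 3 and 4] works on a fibre product of $k$ projective bundles. It determines the cohomology ring of this space from the Leray–Hirsch theorem, the formula for the Euler class of a tensor product with a line bundle, and an induction on $k$. It then computes the Euler class of a bundle of functions on orthants. The earlier proof in [3] uses the Fadell–Husseini index. The more elementary methods of [2, 11] concern particular Stiefel manifolds and do not cover a general base.

We embed $E$ in a trivial bundle and let the normals range over the whole ambient space. The configuration space becomes a product. The computation of the cohomology of the fibre product is replaced by one division with remainder (Claim 4.1). The Euler class calculations are replaced by the remark that a line subbundle gives a linear factor of the Whitney polynomial. Sections 3 and 4 contain the whole proof.

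The ingredients have precedents.

- The closest is Dold's parametrized Borsuk–Ulam theorem [7], which treats one sphere bundle through divisibility of Whitney polynomials, working on its projective bundle.
- The covering argument is that of Lusternik and Schnirelmann.
- Enlarging a configuration space and restoring the constraints by equations is the method of Simon [18] and Chan, Chen, Frick & Hull [5]. Versions with Euler classes appear in [6, Lem. 3.4] and in the proof of [4, Prop. 2.16].
- The polynomial $g$ below is the classical class of a product of projective subbundles; compare [9, Ex. 3.2.17].
- The test functions are the usual Walsh coefficients [15, 17], and the division is the one in Alon's Combinatorial Nullstellensatz [1].

Our contribution is to combine these so that the cohomology of a projective bundle is never needed.

## 2. Statements of the main results

Throughout, $B$ is a compact metrizable space, $j,k\ge1$ are integers, and cohomology is singular with $\mathbb F_2$ coefficients. The *Whitney polynomial* of an $m$-dimensional vector bundle $F$ is
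$$P_F(t):=t^m+w_1(F)t^{m-1}+\dots+w_m(F).$$

Let $E$ be an $n$-dimensional Euclidean vector bundle over $B$, and let $E(1),\dots,E(k)$ be subbundles of dimensions $n_1,\dots,n_k$. The letter $\alpha$ always denotes a non-empty subset of $\{1,\dots,k\}$. In the commutative ring $R:=H^*(B)[x_1,\dots,x_k]$ put
$$x_\alpha:=\sum_{i\in\alpha}x_i,\qquad e:=\prod_\alpha x_\alpha,\qquad \mathcal I:=\big(P_{E(1)}(x_1),\dots,P_{E(k)}(x_k)\big).$$

**Theorem 2.1** (Blagojević & Crabb). *If $e^j\notin\mathcal I$, then for every continuous $\varphi\colon S(E)\to\mathbb R^j$ there are a point $b\in B$ and unit vectors $v_i\in E(i)_b$, $1\le i\le k$, which equipart $\varphi$.*

Every compact ENR is metrizable, and $e^j\notin\mathcal I$ is the condition $j\le\iota_k(E(1),\dots,E(k))$ of [4]. So this is [4, Thm. 2.2] in full. The case $E(1)=\dots=E(k)=E$ is [4, Thm. 2.1].

The next two results are by-products of the proof. Write $w(-F):=w(F)^{-1}$. Let $d_i$ be the largest $s$ with $w_s(-E(i))\neq0$, and put $m_i:=n_i+d_i$.

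**Proposition 2.2.** *Suppose that $c:=w_{d_1}(-E(1))\cdots w_{d_k}(-E(k))\ne0$. Then $e^j\in\mathcal I$ if and only if $e^j\in(x_1^{m_1},\dots,x_k^{m_k})$.*

For $k=1$ the hypothesis is automatic, and we get $\iota_1(E(1))=m_1-1$. This is [4, Prop. 2.4], and the general case is then [4, Prop. 2.7].

For orthogonal arrangements, let $h_d$ denote the sum of all monomials of degree $d$ in the indicated variables, with $h_d=0$ for $d<0$. Put
$$q_i:=\sum_{s=0}^n w_s(E)\,h_{n-i+1-s}(x_1,\dots,x_i),\qquad \mathcal J:=(q_1,\dots,q_k).$$

**Theorem 2.3.** *Let $\varphi\colon S(E)\to\mathbb R^j$ be continuous.*

1. *Let $\Gamma$ be a set of two-element subsets of $\{1,\dots,k\}$ such that $e^j\prod_{\alpha\in\Gamma}x_\alpha\notin\mathcal I$. Then the vectors in Theorem 2.1 can be chosen with $v_a\perp v_i$ for all $\{a,i\}\in\Gamma$.*
2. *If $e^j\notin\mathcal J$, then some fibre of $E$ contains $k$ orthonormal vectors which equipart $\varphi$.*

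Part (1) is a bundle version of the polynomial criterion of Simon [18]. Part (2) is [4, Thm. 2.15(2)].

## 3. From a partition problem to an open cover: The CS/TM scheme

We first set up the configuration space and the test maps. Since $B$ is compact, $E\oplus E'$ is trivial for some bundle $E'$ [10, Prop. 1.4]. Give $E'$ a metric and orthonormalise a global frame of the sum. We may then assume that $E\subseteq B\times\mathbb R^N$, with the induced metric. From now on $E(i)^\perp$ is the orthogonal complement of $E(i)$ in $B\times\mathbb R^N$.

The configuration space is
$$X:=B\times(\mathbb R\mathrm P^{N-1})^k.$$
We write its points as $(b,L_1,\dots,L_k)$, and $v_i$ denotes a unit vector in the line $L_i\subseteq\mathbb R^N$. With $\operatorname{sgn}0=0$, the test maps are
$$T_\alpha(b,v_1,\dots,v_k):=\int_{S(E_b)}\varphi(u)\prod_{i\in\alpha}\operatorname{sgn}\langle u,v_i\rangle\,du\ \in\ \mathbb R^j .$$
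The map $T_\alpha$ is odd in $v_i$ for $i\in\alpha$ and does not depend on the other vectors. Hence the subsets
$$U_i:=\{L_i\not\subseteq E(i)_b\},\qquad V_\alpha:=\{T_\alpha\ne0\}$$
of $X$ are well defined.

**Lemma 3.1.** *The sets $U_i$ and $V_\alpha$ are open, and $T_\alpha$ is continuous over $V_\alpha$. At a point of $X$ outside all these sets, the vectors $v_i$ lie in $E(i)_b$ and equipart $\varphi$.*

*Proof.* The set $U_i$ is open because the projection onto $E(i)_b^\perp$ depends continuously on $b$.

At a point where $T_\alpha\neq0$, no $v_i$ with $i\in\alpha$ is orthogonal to $E_b$. So these $v_i$ satisfy $\langle u,v_i\rangle\ne0$ for almost all $u\in S(E_b)$. Dominated convergence, in a local isometric trivialisation of $E$, shows that $T_\alpha$ is continuous at this point. In particular it is non-zero nearby.

Outside all the sets we have $v_i\in E(i)_b$ and $T_\alpha=0$ for all $i$ and $\alpha$. The indicator function of $\mathcal O_\varepsilon$ equals $2^{-k}\prod_i(1+\varepsilon_i\operatorname{sgn}\langle u,v_i\rangle)$ almost everywhere. Expanding this product gives
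$$\int_{\mathcal O_\varepsilon}\varphi=2^{-k}\Big(\int_{S(E_b)}\varphi+\sum_\alpha T_\alpha\prod_{i\in\alpha}\varepsilon_i\Big)=2^{-k}\int_{S(E_b)}\varphi.\qquad\square$$

## 4. Proof of Theorem 2.1

By Lemma 3.1 it suffices to show that the sets $U_i$ and $V_\alpha$ do not cover $X$. We use three textbook facts.

**(a) The Whitney sum formula** [13, §4]. It says that $P_{F\oplus F'}=P_FP_{F'}$. A trivial $m$-dimensional bundle has Whitney polynomial $t^m$. If a line bundle $\lambda$ embeds in $F$, then it is a direct summand, so $t+w_1(\lambda)$ divides $P_F(t)$ and
$$P_F(w_1(\lambda))=0.\tag{1}$$

**(b) The Künneth formula** [20, Thm. 5.6.1]. Let $\lambda_i$ be the line bundle over $X$ with fibre $L_i$. Sending $x_i$ to $w_1(\lambda_i)$ gives
$$H^*(X)=R/\mathcal N,\qquad \mathcal N:=(x_1^N,\dots,x_k^N).$$
Since $w_1$ is additive on tensor products of line bundles, $\lambda_\alpha:=\bigotimes_{i\in\alpha}\lambda_i$ has $w_1(\lambda_\alpha)=x_\alpha$.

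**(c) Cup products and covers.** If finitely many open sets $O_r$ cover $X$ and $z_r\in H^*(X)$ vanishes on $O_r$, then $\prod_r z_r=0$. Indeed, $z_r$ lifts to $H^*(X,O_r)$, so the product lifts to $H^*(X,X)=0$.

Now put
$$f_i:=P_{E(i)}(x_i),\qquad g_i:=P_{E(i)^\perp}(x_i),\qquad g:=g_1\cdots g_k.$$
These $f_i$ and $g_i$ are monic in $x_i$, of degrees $n_i$ and $N-n_i$, and $f_ig_i=x_i^N$ by (a).

**Claim 4.1.** *A polynomial $p\in R$ lies in $\mathcal I$ if and only if $pg\in\mathcal N$.*

*Proof.* From $f_ig_i=x_i^N$ we get $\mathcal Ig\subseteq\mathcal N$. Now let $p\notin\mathcal I$. Division by $f_1,\dots,f_k$ leaves a remainder $r\neq0$ of degree less than $n_i$ in each $x_i$, and $pg\equiv rg$ modulo $\mathcal N$. The polynomial $rg$ is non-zero because the $g_i$ are monic. It has degree less than $N$ in every variable, so $rg\notin\mathcal N$. $\square$

**Claim 4.2.** *The class $g_i$ vanishes on $U_i$, and the class $x_\alpha^j$ vanishes on $V_\alpha$.*

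*Proof.* Over $U_i$, orthogonal projection embeds $\lambda_i$ in the pullback of $E(i)^\perp$. Over $V_\alpha$, the rule
$$\bigotimes_{i\in\alpha}v_i\longmapsto T_\alpha(b,v_1,\dots,v_k)$$
embeds $\lambda_\alpha$ in the trivial bundle with fibre $\mathbb R^j$. The rule is well defined because both sides are odd in each $v_i$ with $i\in\alpha$. Apply (1) to these two embeddings. $\square$

If the sets $U_i$ and $V_\alpha$ covered $X$, then Claim 4.2 and (c) would give $e^jg=0$ in $H^*(X)=R/\mathcal N$. By Claim 4.1 this means $e^j\in\mathcal I$, contrary to the hypothesis. Theorem 2.1 is proved. $\square$

## 5. Proof of Proposition 2.2

Since $w(E(i)^\perp)=w(-E(i))$, we have $g_i=x_i^{N-m_i}u_i$, where
$$u_i=x_i^{d_i}+w_1(-E(i))x_i^{d_i-1}+\dots+w_{d_i}(-E(i)).$$
Put $\mathcal M:=(x_1^{m_1},\dots,x_k^{m_k})$. Membership in $\mathcal M$ or $\mathcal N$ is tested term by term. So Claim 4.1 says that $e^j\in\mathcal I$ if and only if $e^ju_1\cdots u_k\in\mathcal M$.

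This certainly holds if $e^j\in\mathcal M$. Conversely, the part of $e^ju_1\cdots u_k$ of lowest total degree in the variables is $c\,e^j$. As $c\neq0$ and $e^j$ has coefficients in $\mathbb F_2$, this part lies in $\mathcal M$ only if $e^j$ does. $\square$

## 6. Proof of Theorem 2.3

### 6.1. Proof of Part (1)

For each $\{a,i\}\in\Gamma$, add the open set $\{L_a\not\perp L_i\}$ to the family of Section 3. On this set the inner product trivialises $\lambda_a\otimes\lambda_i$, so $x_a+x_i$ vanishes there.

If the enlarged family covered $X$, then $e^jg\prod_{\alpha\in\Gamma}x_\alpha$ would lie in $\mathcal N$. Claim 4.1 excludes this. By Lemma 3.1, an uncovered point gives the required vectors. $\square$

### 6.2. Proof of Part (2)

We have $k\le n$, since otherwise $q_{n+1}=1$ would lie in $\mathcal J$. Take $E(1)=\dots=E(k)=E$ and put
$$\Delta_i:=\prod_{1\le a<a'\le i}(x_a+x_{a'}).$$
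By Part (1) it suffices to prove that $e^j\Delta_k\notin\mathcal I$. Over a point, a related comparison is [14, Schur–Vandermonde lemma].

First we show that $\mathcal J\Delta_k\subseteq\mathcal I$. Let $Q_i(t)$ be $q_i$ with $x_i$ replaced by $t$, so that $Q_1=P_E$. The identity
$$h_d(x_1,\dots,x_{i-1},t)=h_d(x_1,\dots,x_i)+(t+x_i)\,h_{d-1}(x_1,\dots,x_i,t)$$
gives $Q_i(t)=q_i+(t+x_i)Q_{i+1}(t)$. Iterating from $Q_1$ to $Q_i$ and setting $t=x_i$, we obtain
$$P_E(x_i)\equiv q_i\prod_{a<i}(x_a+x_i)\pmod{(q_1,\dots,q_{i-1})}.$$
Multiply by $\Delta_{i-1}$, where $\Delta_0=1$. Induction on $i$ gives $(q_1,\dots,q_i)\Delta_i\subseteq\mathcal I$, as required.

The polynomial $q_i$ involves only $x_1,\dots,x_i$ and is monic of degree $n-i+1$ in $x_i$. Dividing $e^j$ by $q_k,\dots,q_1$, in this order, leaves a remainder $r\ne0$ of degree at most $n-i$ in each $x_i$. By the previous paragraph, $e^j\Delta_k\equiv r\Delta_k$ modulo $\mathcal I$.

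Order monomials lexicographically with $x_k>\dots>x_1$. The leading term of $\Delta_kg$ is $\prod_i x_i^{N-n+i-1}$, with coefficient $1$. Hence $r\Delta_kg$ has a non-zero leading term with all exponents less than $N$, and so it does not lie in $\mathcal N$. Claim 4.1 gives $r\Delta_k\notin\mathcal I$, and therefore $e^j\Delta_k\notin\mathcal I$. $\square$

## References

1. N. Alon, *Combinatorial Nullstellensatz*, Combin. Probab. Comput. 8 (1999), 7–29.
2. I. Axelrod-Freed and P. Soberón, *Bisections of mass assignments using flags of affine spaces*, arXiv:2109.13106.
3. P. V. M. Blagojević, J. Calles Loperena, M. C. Crabb and A. S. Dimitrijević Blagojević, *Topology of the Grünbaum–Hadwiger–Ramos problem for mass assignments*, arXiv:2208.00666.
4. P. V. M. Blagojević and M. C. Crabb, *Many partitions of mass assignments*, arXiv:2303.01085.
5. Y. H. Chan, S. Chen, F. Frick and J. T. Hull, *Borsuk–Ulam theorems for products of spheres and Stiefel manifolds revisited*, arXiv:1902.00935.
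6. M. C. Crabb, *On covering dimension and sections of vector bundles*, arXiv:2302.14492.
7. A. Dold, *Parametrized Borsuk–Ulam theorems*, Comment. Math. Helv. 63 (1988), 275–285.
8. F. Frick, *Counterexamples to the Ramos conjecture for two hyperplanes*, arXiv:2609.26723.
9. W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
10. A. Hatcher, *Vector Bundles and K-Theory*, version 2.2, 2017.
11. D. Lessure and P. Soberón, *Partitions of mass assignments with spheres and wedges*, arXiv:2507.06919.
12. P. Mani-Levitska, S. Vrećica and R. Živaljević, *Topology and combinatorics of partitions of masses by hyperplanes*, Adv. Math. 207 (2006), 266–296.
13. J. W. Milnor and J. D. Stasheff, *Characteristic Classes*, Princeton University Press, 1974.
14. O. R. Musin, *Borsuk–Ulam-type theorem for Stiefel manifolds and orthogonal mass partitions*, arXiv:2603.18550.
15. E. A. Ramos, *Equipartition of mass distributions by hyperplanes*, Discrete Comput. Geom. 15 (1996), 147–167.
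16. P. Schnider, *Ham-sandwich cuts and center transversals in subspaces*, Discrete Comput. Geom. 64 (2020), 1192–1209.
17. S. Simon, *Measure equipartitions via finite Fourier analysis*, arXiv:1403.7094.
18. S. Simon, *Hyperplane equipartitions plus constraints*, arXiv:1708.00527.
19. P. Soberón, *Four hyperplanes do not always equipartition a mass in $\mathbb R^4$*, arXiv:2608.23312.
20. E. H. Spanier, *Algebraic Topology*, McGraw-Hill, 1966.
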